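\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\lam}{\lambda}
\newcommand{\lamo}{\lambda_{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of the existence of a first eigenfunction]{A short proof of the existence of a first eigenfunction for some degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Marazzi on the existence of a positive first eigenfunction for homogeneous degenerate elliptic operators. We work with the least super-solution above a constant, whose boundary values, symmetry and modulus of continuity all follow from its minimality. The proof uses no doubling of variables, no uniqueness theorem and no Harnack inequality, and it treats both cases of the theorem at once.

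\medskip
\noindent AMS classification: 35J60, 35J70, 35P30\\
Keywords: first eigenfunction, viscosity solutions, least super-solution
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

This work concerns the eigenvalue problem for the class of elliptic, possibly degenerate, operators studied by Bhattacharya and Marazzi in \cite{BM}. Their main result, \cite[Theorem 1.7]{BM}, provides a positive first eigenfunction. Our purpose is to prove it by a short and direct argument. For related work, see \cite{BCPR, BNV, BM0, BD, BGI, J, LM}.

Let $\Om\subset\IR^n$, $n\ge 2$, be a bounded domain and let $S^n$ be the space of symmetric $n\times n$ matrices. We write $I$ and $O$ for the identity and zero matrices, $o$ for the origin, $B_\rho(z)$ for an open ball and $e$ for a unit vector. Let $H\in C(\IR^n\times S^n,\IR)$ and abbreviate $H[u]=H(Du,D^2u)$. Conditions A, B and C below are always in force; Condition D is assumed only where stated.

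\medskip
{\bf Condition A (Monotonicity):} For every $p$, we have $H(p,O)=0$, and $H(p,X)\le H(p,Y)$ whenever $X\le Y$.

\medskip
{\bf Condition B (Homogeneity):} For some $k_1\ge 0$ and $k_2>0$,
$$H(tp,X)=|t|^{k_1}H(p,X),\;\;\forall t\ne 0,\qquad H(p,tX)=t^{k_2}H(p,X),\;\;\forall t>0.$$
Put $k=k_1+k_2$ and $\gamma=k_1+2k_2$. Thus $H[tu]=t^kH[u]$ for $t>0$.

\medskip
{\bf Condition C (Coercivity):} There is an $s\ge 1$ such that
\begin{equation}\label{C}
H(e,I-s\,e\otimes e)<0<H(e,s\,e\otimes e-I),\quad\forall e.
\end{equation}
The coercivity condition of \cite{BM} contains (\ref{C}), along with other requirements that we do not need.

\medskip
{\bf Condition D (Symmetry):} $H(Qp,QXQ^T)=H(p,X)$ for every orthogonal matrix $Q$.

\medskip
As in \cite{BM}, the weight $a\in C(\Om)$ satisfies $0<\mu\le a\le\nu<\infty$. We consider non-negative viscosity solutions of
\begin{equation}\label{E}
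H[u]+\lam a(x)u^k=0,\quad\mbox{in }\Om,
\end{equation}
and define, for $\delta>0$,
\begin{equation}\label{L}
\lamo=\sup\{\lam:\ (\ref{E})\mbox{ has a positive solution $u\in C(\Ob)$ with $u=\delta$ on $\p\Om$}\}.
\end{equation}
By homogeneity $\lamo$ does not depend on $\delta$, and we take $\delta=1$. An eigenfunction will be found in each of the following situations.

\medskip
{\bf Case (i):} $\Om$ is any bounded domain, and there is an $\bar s\in(1,2)$ such that $H(e,I-\bar s\,e\otimes e)<0$ for all $e$. Here we set $\beta=2-\bar s$.

{\bf Case (ii):} $\Om=B_R(o)$, $a$ is radial and $H$ satisfies D. Here we set $\beta=1$.

\medskip
\noindent These cover the two parts of \cite[Theorem 1.7]{BM}; see Section 3.

Let us compare our approach with earlier ones. The proof in \cite{BM} starts from a comparison principle, obtained by doubling variables, and from its versions for quotients and powers. It continues with the Dirichlet problem, domain monotonicity and a scaling argument for $\lamo<\infty$. Case (i) is then settled by a Harnack inequality and boundary barriers, and Case (ii) by extending a radial solution through expanding balls. For other classes of operators, the constructions in \cite{BD, BGI, J} also rely on maximum principles proved by doubling variables. We replace comparison by one observation: the least super-solution cannot be lowered by truncation. Truncating it with a radial function gives its modulus of continuity on all of $\Ob$, in both cases. Truncating it with a test function shows that it is a solution.

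Several ingredients are borrowed. The use of positive super-solutions and of the function $(1-|x|^2)^2$ to bound the eigenvalue goes back to \cite{BNV}; see also \cite[Proposition 3.2]{BD}. Our positivity argument is Hopf's. We keep the scheme of \cite{BM0, BM, BD, J}, in which solutions are normalized as $\lam\uparrow\lamo$, and the substitution $u\mapsto 2u-1$ in Section 6 is from \cite[Theorem 7.3]{BM}. Truncation with a test function is the usual step in Ishii's form of Perron's method \cite{I}, and the continuity of an envelope was deduced from its extremality already by Walsh \cite{W}. Estimates by cones are familiar from \cite{CEG}, and a global one close to ours is in \cite[Section 3]{BGI}. The nearest work in spirit is that of Liu and Mitsuishi \cite{LM}. They obtain eigenfunctions for $\min\{|Du|-\lam u,-\Delta_\infty u\}=0$, whose eigenvalue is explicit, as infima of super-solutions and without a general comparison principle.

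\medskip
We turn to the statements. Let $\cS_\lam$ be the set of bounded lower semi-continuous functions $v:\Ob\to[1,\infty)$ that are super-solutions of (\ref{E}) in $\Om$.

\begin{thm}\label{T1}
Assume Case (i) or Case (ii). Let $\lam>0$ and suppose that $\cS_\lam\ne\emptyset$. Then $\cS_\lam$ has a least element $u$. It solves (\ref{E}), equals $1$ on $\p\Om$, and satisfies
\begin{equation}\label{Hol}
|u(x)-u(y)|\le C\lam^{1/k}\Big(\sup_\Om u\Big)|x-y|^\beta,\quad\forall x,y\in\Ob,
\end{equation}
with $C$ independent of $\lam$. In Case (ii), $u$ is radial and non-increasing in $|x|$.
\end{thm}

The next result contains \cite[Theorem 1.6]{BM}, without the symmetry and the outer ball condition assumed in part (b) of that theorem.

\begin{thm}\label{T2}
Let $\Om$ be any bounded domain and $\lam\ge 0$. Suppose that (\ref{E}) has a super-solution $v\ge 0$, $v\not\equiv 0$. Then $v>0$ in $\Om$. Moreover, $\lam\mu\le\Lambda\rho^{-\gamma}$ whenever $\overline{B}_\rho(z)\subset\Om$, where $\Lambda$ depends only on $H$. In particular, $\lamo<\infty$.
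\end{thm}

Together they yield the main theorem.

\begin{thm}\label{T3}
Assume Case (i) or Case (ii). Then $0<\lamo<\infty$, and there is a $u\in C^{0,\beta}(\Ob)$ such that
$$H[u]+\lamo a(x)u^k=0\;\mbox{ and }\;u>0\;\mbox{ in }\Om,\qquad u=0\;\mbox{ on }\p\Om.$$
In Case (ii), $u$ is radial and non-increasing in $|x|$.
\end{thm}

We do not reprove the comparison and uniqueness results of \cite{BM}, which are not needed here. Nor do we settle the question, raised there, of general domains outside Case (i).

Section 2 collects definitions and two calculations, and Section 3 comments on the hypotheses. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{Definitions and two calculations}

We say that $\varphi$ touches $v$ from below at $y\in\Om$ if $\varphi$ is $C^2$ near $y$, $\varphi\le v$ near $y$, and $\varphi(y)=v(y)$. A lower semi-continuous $v:\Om\to[0,\infty)$ is a super-solution of (\ref{E}) if $H[\varphi](y)+\lam a(y)v(y)^k\le 0$ for all such $\varphi$ and $y$. Sub-solutions are upper semi-continuous, are touched from above, and satisfy the opposite inequality. A solution is both. By Condition A, a classical super-solution is a super-solution.

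We quote only the two basic stability properties of viscosity solutions; see \cite[Lemma 4.2 and Section 6]{CIL}.

\medskip
{\bf (V1)} The lower semi-continuous envelope of the infimum of a non-empty family of super-solutions of (\ref{E}) is a super-solution.

{\bf (V2)} If $u_j$ solves (\ref{E}) with parameter $\lam_j$, $\lam_j\to\lam$, and $u_j\to u$ uniformly, then $u$ solves (\ref{E}) with parameter $\lam$.

\medskip
\noindent Both follow from the stability of strict local extrema and the continuity of $H$ and $a$. The sign of the zeroth order term plays no role in them.

Let $r=|x-z|>0$ and $e=(x-z)/r$. A function $g(r)$ has gradient $g'e$ and Hessian $(g'/r)(I-e\otimes e)+g''e\otimes e$. Hence, by Condition B,
\begin{equation}\label{g}
H[g]=r^{k_1-\sigma k}\,H(e,I-\sigma\,e\otimes e),\quad\mbox{if }g'(r)=r^{1-\sigma}.
\end{equation}
In the same way, the function $\psi=(1-r^2)^2$ satisfies
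\begin{equation}\label{psi}
H[\psi]=4^k r^{k_1}(1-r^2)^k\,H\Big(e,\frac{2r^2}{1-r^2}\,e\otimes e-I\Big),\quad 0<r<1.
\end{equation}

\section{Examples and comments on the hypotheses}

This section is not used in the proofs.

\medskip
{\bf (a) Operators in Case (i):} For the infinity-Laplacian and the $p$-Laplacian, $H(e,I-\sigma e\otimes e)$ equals $1-\sigma$ and $n+p-2-(p-1)\sigma$ respectively. Thus Case (i) includes the former, and the latter when $p>n$.

In \cite[Theorem 1.7(i)]{BM}, both inequalities in (\ref{C}) are required at some $\bar s\in(1,2)$, while we ask this only of the first. For instance, let $H$ be $|p|^{k_1}$ times Pucci's minimal operator with ellipticity constants $0<c_1\le c_2$. For $\sigma>1$,
\begin{align*}
H(e,I-\sigma e\otimes e)&=c_1(n-1)-c_2(\sigma-1),\\
H(e,\sigma e\otimes e-I)&=c_1(\sigma-1)-c_2(n-1).
\end{align*}
If $c_2>(n-1)c_1$ then Case (i) applies, although the second quantity is negative for all $\sigma\in(1,2)$.

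\medskip
{\bf (b) The weight in Case (ii):} The statement of \cite[Theorem 1.7(ii)]{BM} mentions no symmetry of $a$, and its proof takes $a\equiv 1$. We allow every radial weight. Radiality is implicit in that statement and cannot be dropped: if the Laplacian has a positive radial eigenfunction $u$, then $a=-\Delta u/(\lamo u)$ is radial.

\section{The least super-solution: Proof of Theorem \ref{T1}}

{\bf Step 1: Minimality.} Let $u$ be the lower semi-continuous envelope, on $\Ob$, of $\inf\{v:v\in\cS_\lam\}$. By (V1), $u\in\cS_\lam$, so $u$ is the least element. Resetting the boundary values of a member of $\cS_\lam$ to $1$ gives another member. Hence $u=1$ on $\p\Om$. Minimality also gives the following.

\medskip
\noindent{\bf (T)} {\it Let $w\in C(\Ob)$, $w\ge 1$. Suppose that, for each $x\in\Om$ with $w(x)<u(x)$, the function $w$ is $C^2$ near $x$ and $H[w]+\lam aw^k\le 0$ at $x$. Then $u\le w$ on $\Ob$.}

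\medskip
Indeed, let $\varphi$ touch $\min(u,w)$ from below at $x\in\Om$. If $u(x)\le w(x)$, then $\varphi$ touches $u$ from below at $x$. Otherwise it touches $w$ from below, and $H[\varphi](x)\le H[w](x)$ by Condition A. Either way the super-solution inequality holds. Thus $\min(u,w)\in\cS_\lam$, and (T) follows.

\medskip
{\bf Step 2: Symmetry in Case (ii).} For every orthogonal $Q$ we have $u\circ Q\in\cS_\lam$, and so $u\le u\circ Q$. Hence $u$ is radial. Also, $u$ has no local minimum in $\Om$, since a constant test function would give $\lam au^k\le 0$ there. The minimum of $u$ over $\overline{B}_r(o)$, $0<r\le R$, is therefore attained on $|x|=r$. Thus $u$ is non-increasing in $|x|$.

\medskip
{\bf Step 3: Proof of (\ref{Hol}).} Fix $y\in\Ob$. In Case (i), take $\sigma=\bar s$, $\rho=0$ and $z=y$. In Case (ii), write $y=|y|e_0$ with $|e_0|=1$, and take $\sigma=s$, $\rho=1$ and $z=y+e_0$. In both cases $|y-z|=\rho$ and
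\begin{equation}\label{ball}
u(x)\le u(y),\quad\mbox{for all $x\in\Ob$ with $|x-z|\le\rho$}.
\end{equation}
This is trivial in Case (i). In Case (ii) it follows from Step 2, since $|x|\ge|z|-1=|y|$. Set $r=|x-z|$, $d=\operatorname{diam}\Om$, and
$$g(r)=0,\;\;0\le r\le\rho,\qquad g(r)=\int_\rho^r t^{1-\sigma}\,dt,\;\;r>\rho.$$
Since $k_1-\sigma k<0$, (\ref{g}) shows that, for $\rho<r\le\rho+d$,
$$H[g]\le -c,\quad\mbox{where}\quad c=(\rho+d)^{k_1-\sigma k}\min_{|e|=1}|H(e,I-\sigma\,e\otimes e)|>0.$$
Let $M=\sup_\Om u$, $L=(\lam\nu/c)^{1/k}M$ and $w=u(y)+Lg(r)$. At a point of $\Om$ where $w<u$, we have $w<M$ and, by (\ref{ball}), $\rho<r\le\rho+d$. At such a point,
$$H[w]+\lam aw^k\le -cL^k+\lam\nu M^k=0.$$
By (T), $u\le w$. Hence, for every $x\in\Ob$,
$$u(x)-u(y)\le Lg(\rho+|x-y|)\le L\beta^{-1}|x-y|^\beta.$$
As $y$ is arbitrary, (\ref{Hol}) holds. In particular, $u\in C(\Ob)$.

\medskip
{\bf Step 4: $u$ is a sub-solution.} If not, some $\varphi$ touches $u$ from above at a point $y\in\Om$, and
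\begin{equation}\label{strict}
H[\varphi]+\lam a\varphi^k<0
\end{equation}
at $y$. Replacing $\varphi$ by $\chi\varphi+(1-\chi)M+|x-y|^4$, where $\chi$ is a cut-off function of small support equal to $1$ near $y$, we may assume that $\varphi\in C^2(\IR^n)$ and $\varphi>u$ on $\Ob\setminus\{y\}$. If $\varphi(y)=1$, then $\varphi$ has a local minimum at $y$ and $H[\varphi](y)\ge 0$, contrary to (\ref{strict}). Therefore $\min_{\Ob}\varphi>1$.

Let $U\subset\Om$ be an open neighborhood of $y$ in which (\ref{strict}) holds. For small $\varepsilon>0$, the function $w=\varphi-\varepsilon$ satisfies $w\ge 1$ on $\Ob$, $w\ge u$ on $\Ob\setminus U$, and $H[w]+\lam aw^k<0$ in $U$. By (T), $u\le w$, which is false at $y$. \hfill$\Box$

\section{Positivity and boundedness of $\lamo$: Proof of Theorem \ref{T2}}

Choose $\theta\in(0,1)$ with $2\theta^2/(1-\theta^2)=s$. By (\ref{psi}), (\ref{C}) and Condition A, $H[\psi]>0$ for $\theta\le r<1$. For $r\le\theta$, $H[\psi]$ is bounded and $\psi\ge(1-\theta^2)^2$. Hence $H[\psi]\ge-\Lambda\psi^k$ in $r<1$, for some $\Lambda>0$ depending only on $H$. Given a ball $\overline{B}_\rho(z)\subset\Om$, put $\Psi(x)=(1-|x-z|^2/\rho^2)^2$. By scaling,
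\begin{equation}\label{Psi}
H[\Psi]>0\;\mbox{ in }B_\rho(z)\setminus B_{\theta\rho}(z),\qquad H[\Psi]\ge-\Lambda\rho^{-\gamma}\Psi^k\;\mbox{ in }B_\rho(z).
\end{equation}

{\bf Step 1: $v>0$.} The set $P=\{v>0\}$ is open and non-empty. If $P\ne\Om$, then $P$ has a boundary point in $\Om$. Take $z\in P$ near this point, let $\ell=\operatorname{dist}(z,\IR^n\setminus P)$, and fix $\rho\in(\ell,\ell/\theta)$. Then $\overline{B}_{\theta\rho}(z)\subset P$ and, if $z$ is near enough, $\overline{B}_\rho(z)\subset\Om$.

Choose $t>0$ with $t\Psi\le v$ on $\overline{B}_{\theta\rho}(z)$. A negative minimum of $v-t\Psi$ over $\overline{B}_\rho(z)$ could only occur in $\theta\rho<|x-z|<\rho$. There it would give $t^kH[\Psi]\le-\lam av^k\le 0$, contrary to (\ref{Psi}). So $v\ge t\Psi>0$ in $B_\rho(z)$, which is impossible since $\rho>\ell$. Thus $P=\Om$.

\medskip
{\bf Step 2: The bound on $\lam$.} Let $\overline{B}_\rho(z)\subset\Om$ be arbitrary. The upper semi-continuous function $\Psi/v$ attains a positive maximum $1/t$ over this ball, at an interior point $y$. Then $t\Psi$ touches $v$ from below at $y$, and so $H[\Psi]+\lam a\Psi^k\le 0$ at $y$. By (\ref{Psi}), $\lam\mu\le\Lambda\rho^{-\gamma}$. \hfill$\Box$

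\section{The first eigenfunction: Proof of Theorem \ref{T3}}

{\bf Step 1: $0<\lamo<\infty$.} Take $z$ with $\operatorname{dist}(z,\Om)>1$ and set $v=1+\int_1^{|x-z|}t^{1-s}\,dt$. By (\ref{g}) and (\ref{C}), $H[v]<0$ on the compact set $\Ob$. Hence $v\in\cS_\lam$ for small $\lam>0$, and Theorem \ref{T1} gives $\lamo>0$. Theorem \ref{T2} gives $\lamo<\infty$.

\medskip
{\bf Step 2: Blow-up.} By (\ref{L}), there are positive $\lam_j\to\lamo$ for which (\ref{E}) has a solution that is continuous and positive on $\Ob$. Divided by its minimum, this solution belongs to $\cS_{\lam_j}$. Let $u_j$ be the least element of $\cS_{\lam_j}$ and $M_j=\max_{\Ob}u_j$. We have $2u_j-1\ge 1$ and, in the viscosity sense,
$$H[2u_j-1]\le-\lam_j a\,(2u_j)^k\le-\lam_j' a\,(2u_j-1)^k,\qquad\lam_j'=\lam_j\Big(\frac{2M_j}{2M_j-1}\Big)^k.$$
Thus $\cS_{\lam_j'}\ne\emptyset$, and Theorem \ref{T1} shows that $\lam_j'\le\lamo$. It follows that $\lam_j'/\lam_j\to 1$, that is, $M_j\to\infty$.

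\medskip
{\bf Step 3: The limit.} The function $u_j/M_j$ solves (\ref{E}) with parameter $\lam_j$, has maximum $1$, and equals $1/M_j$ on $\p\Om$. By (\ref{Hol}), these functions are bounded in $C^{0,\beta}(\Ob)$. A subsequence therefore converges uniformly on $\Ob$ to some $u\in C^{0,\beta}(\Ob)$ with $u\ge 0$, $\max u=1$ and $u=0$ on $\p\Om$. By (V2), $u$ solves (\ref{E}) with $\lam=\lamo$, and by Theorem \ref{T2}, $u>0$ in $\Om$. In Case (ii), $u$ is radial and non-increasing because each $u_j$ is. \hfill$\Box$

\end{document}
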